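# Sharp Local Error Bounds for Diffusion Samplers with Finite Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study masked and Gaussian diffusion samplers for a random field on a finite subset of $\mathbb Z^d$ when the denoiser sees only a window of radius $r$. We show that the Kullback–Leibler error of every local marginal is at most a constant times $r^{d(d+1)}\varepsilon$, where $\varepsilon$ is the excess training loss per site. The bound is independent of the size of the system. It requires no mixing of the target, no smoothness of the denoiser and no comparison between the training law and the generated law. The factor $r^{d(d+1)}$ is sharp, up to a constant for masked samplers and up to logarithms for Gaussian samplers. For monotone fields we also bound the error by the effect of boundary conditions on a single spin. It follows that finite-window samplers reproduce the local statistics of the plus state of the Ising model in every dimension and at every temperature.

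## 1. Introduction

Let $X=(X_i:i\in V)$ be a random field with law $\mu$ on a finite set $V\subset\mathbb Z^d$. A diffusion model generates an approximate copy of $X$ by repeatedly calling a denoiser, which predicts $X_i$ from a corrupted version of the field. In convolutional networks and in networks with sliding-window attention, this prediction uses only the sites in

$$N_i=\{j\in V:\|j-i\|_\infty\le r\}.\tag{1.1}$$

Such a network can be run on a text, an image or a lattice of any size. We consider both masked diffusions [3], where the corruption hides coordinates, and Gaussian diffusions, where it adds noise.

We ask when the marginal of the output on a fixed patch is close to that of $\mu$, uniformly in $V$. The quantity controlled in training is the denoising loss per site, evaluated on corrupted data. The sampler, however, evaluates the denoiser on its own output. An error made at a distant site may create an input that never occurs in training, and may then spread.

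Error bounds for the law of the whole field are well developed; see Chen et al. [6] for Gaussian diffusions, and Lavenant and Zanella [18] and Sheriff [24] for masked diffusions. With an excess loss $\varepsilon$ per site they give a relative entropy of order $|V|\varepsilon$, which says nothing about a given patch when $|V|$ is large. Gottwald et al. [10] proved approximate locality of the score for strongly log-concave Markov fields, and Hu et al. [13] related locality of denoisers to conditional mutual information. Huang, Li and Montanari [14] showed that decay of a point-to-set correlation makes the relative entropy of a finite-window masked sampler $o(|V|)$. They proved a converse for a class of models on random graphs, and remarked that the $o(|V|)$ guarantee is rather weak.

Results for local marginals are more recent and are mostly conditional. Xi [26] obtained a size-uniform bound assuming that the exact reverse dynamics is quasi-local, with the score error measured along the learned sampler. That paper also reports numerically that local scores deteriorate near the critical point of the Ising model. Su, Xia and Wu [25] posed the question of when local accuracy of the score implies local accuracy of the output. For Lipschitz drifts on a chain they proved a bound with a remainder that involves distant errors under an auxiliary law. This remainder can be bounded crudely for bounded data, and in general they pass to the training law by assuming a bound on a density ratio. Their end-to-end verification is for Gaussian targets with banded precision.

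In this paper we answer the question for both kinds of sampler and in every dimension. No stability, Lipschitz or density-ratio condition is needed: the local error is at most of order $r^{d(d+1)}\varepsilon$. The exponent arises because an error can cross one window in time $r^{-d}$, so that a site is exposed to all errors within distance $r^{d+1}$. We construct examples in which essentially all these errors count. Thus $\varepsilon=o(r^{-d(d+1)})$ is the threshold at which training loss certifies local statistics. For sequences, this threshold is $r^{-2}$. We then show that the Ising model can be sampled locally at all temperatures, including the critical point and the plus phase in the coexistence region.

Our Gaussian upper bound adapts the entropy hierarchy of Lacker [15] and its percolation representation, due to Lacker, Yeung and Zhou [16]; see also [17]. We close the hierarchy using only the locality of the denoiser, so the true drift may depend on every site. Counting paths with increasing random times is a standard device for local algorithms [22], and monotone sandwiching is familiar from Glauber dynamics [23]. Amplification of errors by rare contexts, in a different setting, appears in Han [12].

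Section 2 fixes notation and Section 3 defines the samplers and their losses. Section 4 contains the general upper bound and the matching lower bounds. Monotone fields and the Ising model are treated in Section 5. Proofs are given in Section 6, with auxiliary lemmas in the Appendix.

## 2. Assumptions and preliminaries

Distances on $\mathbb Z^d$ are taken in the supremum norm. We write $\rho(j,A)$ for the distance from $j$ to $A$, $B_k(i)$ for the ball of radius $k$ around $i$, and $B_k=B_k(0)$. A cube of side $a$ has $a^d$ sites. The radius $r\ge1$ is an integer, and $M=(2r+1)^d$ is an upper bound for $|N_i|$.

Restrictions of configurations and marginals of measures are written $x_A$ and $\mu_A$. Relative entropy, total variation distance and mutual information are denoted by $\mathrm{KL}$, $\mathrm{TV}$ and $I$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. For $\lambda>0$ and $u\ge0$ put

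$$\theta_\lambda(u)=\min\Big\{1,\ \sum_{k\in\mathbb Z,\,k\ge u}\frac{\lambda^k}{k!}\Big\}.\tag{2.1}$$

**Assumption 1.** In the masked case, $X_i$ takes values in a finite alphabet. In the Gaussian case, $X_i$ is real with $\mathrm EX_i^2<\infty$, and the denoiser is bounded in absolute value by a constant $K>0$.

The Gaussian data need not be bounded. The output of a network can always be clipped, and the cost of clipping is then part of the loss.

**Definition 2.1.** A strictly positive law $\mu$ on $\{-1,1\}^V$ is *monotone* if $\mu(x\vee x')\mu(x\wedge x')\ge\mu(x)\mu(x')$ for all $x,x'$.

This property is preserved by conditioning on coordinates and by tilting with $\exp(\sum_jy_jx_j)$. By the FKG inequality [9], the conditional or tilted mean of a nondecreasing function is nondecreasing in the conditioning values and in $y$. For $\Lambda\subseteq V$ we write $\mu_\Lambda^\pm$ for the law of $X_\Lambda$ given that $X_j=\pm1$ for all $j\in V\setminus\Lambda$.

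## 3. Samplers and training losses

A masked denoiser of radius $r$ is a family of probability vectors $q_i(\cdot\mid t,x_{S\cap N_i})$, where $t\in[0,1]$ and $S\subseteq V\setminus\{i\}$ is the set of revealed sites. The positions of the revealed sites in $N_i$ are part of the argument. The sampler draws independent uniform times $U_i\in[0,1]$ and visits the sites in increasing order of time. At site $i$ it draws

$$\widehat X_i\sim q_i(\cdot\mid U_i,\widehat X_{S_i\cap N_i}),\qquad S_i=\{j:U_j<U_i\}.\tag{3.1}$$

Let $\nu$ be the law of $\widehat X$. Let $S(t)$ contain each site of $V\setminus\{i\}$ independently with probability $t$. The excess loss at $i$ is

$$\varepsilon_i=\int_0^1\mathrm E\,\mathrm{KL}\big(\mu(X_i=\cdot\mid X_{S(t)})\,\big\|\,q_i(\cdot\mid t,X_{S(t)\cap N_i})\big)\,dt.\tag{3.2}$$

This is the usual masked cross-entropy minus its minimum over denoisers of unlimited radius.

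For Gaussian diffusions we use the stochastic localization parametrization [8, 21]. Let $Y(t)=tX+B(t)$ for $0\le t\le T$, where $B$ is a standard Brownian motion in $\mathbb R^V$ independent of $X$. Thus $Y(t)/t$ is the field observed with noise variance $1/t$. Put $m_i(t)=\mathrm E(X_i\mid Y(t))$, which is also the conditional mean given the path of $Y$ up to time $t$.

A Gaussian denoiser of radius $r$ is a family of progressively measurable functionals $b_i(t,y)$, where $b_i$ depends only on the coordinates of the path $y$ in $N_i$. The sampler is

$$dZ_i(t)=b_i(t,Z)\,dt+dW_i(t),\qquad Z(0)=0,\tag{3.3}$$

with $W$ a standard Brownian motion. By Girsanov's theorem, (3.3) has a weak solution that is unique in law. Let $P$ and $Q$ be the laws of the paths $Y$ and $Z$ on $[0,T]$. The excess loss is

$$\varepsilon_i=\int_0^Te_i(t)\,dt,\qquad e_i(t)=\tfrac12\mathrm E\{m_i(t)-b_i(t,Y)\}^2.\tag{3.4}$$

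For data in $\{-1,1\}$ the output is $\operatorname{sign}Z(T)$. Under $P$, this rounding changes a given spin with probability at most $e^{-T/2}$.

In both cases $\varepsilon_i$ is an expectation under the data law, and we put $\bar\varepsilon=\max_i\varepsilon_i$. The loss is minimized by the *exact window denoiser*, which is $\mu(X_i=\cdot\mid x_{S\cap N_i})$ in the masked case and $\mathrm E(X_i\mid Y_{N_i}(t))$ in the Gaussian case.

## 4. Error bounds for local marginals

The first theorem bounds the error on a set $A$ by a weighted sum of the training losses. The weights are negligible beyond a distance of order $r^{d+1}$ from $A$.

**Theorem 4.1 (Local error).** *Under Assumption 1, for every target, every denoiser of radius $r$ and every nonempty $A\subseteq V$,*

$$\begin{aligned}\text{Masked:}&\quad \mathrm{KL}(\mu_A\|\nu_A)\le\sum_{j\in V}\theta_M\big(\rho(j,A)/r\big)\,\varepsilon_j,\\ \text{Gaussian:}&\quad \mathrm{KL}(P_A\|Q_A)\le2\sum_{j\in V}\theta_{2K^2TM}\big(\rho(j,A)/r\big)\,\varepsilon_j.\end{aligned}$$

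*In particular, if $A$ lies in a cube of side $a$, then*

$$\begin{aligned}\text{Masked:}&\quad \mathrm{KL}(\mu_A\|\nu_A)\le C(a+r^{d+1})^d\,\bar\varepsilon,\\ \text{Gaussian:}&\quad \mathrm{KL}(P_A\|Q_A)\le C\{a+(1+K^2T)r^{d+1}\}^d\,\bar\varepsilon.\end{aligned}$$

Taking $A=\{i\}$ and averaging over $i$ gives the same bound for the average one-site error, with $\bar\varepsilon$ replaced by the average loss.

**Remark 4.2.** Theorem 4.1 covers discretized Gaussian samplers, since $b$ may depend on the past. Suppose that the denoiser is evaluated at the times $t_k=kh$ and held constant in between. Because $m_i$ is a martingale, its increments are orthogonal, and hence

$$\varepsilon_i\le\frac h2\sum_k\mathrm E\{m_i(t_k)-b_i(t_k,Y)\}^2+\frac h2\operatorname{Var}(X_i).$$

The number of steps needed for a given local accuracy is therefore independent of $|V|$.

**Remark 4.3.** The loss of the exact masked window denoiser is at most

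$$J_i(r)=\int_0^1I\big(X_i;X_{V\setminus N_i}\mid X_{S(t)\cap N_i}\big)\,dt,\tag{4.1}$$

where the information is averaged over $S(t)$. This is an integrated, sitewise form of the point-to-set correlation of [14]. If $\max_iJ_i(r)=o(r^{-d(d+1)})$ uniformly in $V$, then Theorem 4.1 upgrades their $o(|V|)$ bound to uniform convergence of all local marginals.

We now show that the exponent $d(d+1)$ cannot be lowered. In the next two theorems $V=B_R$ for an arbitrary $R\ge r^{d+1}$. The denoisers apply the same rule at every site, apart from the truncation of windows at the boundary of $V$.

**Theorem 4.4 (Sharpness for masked samplers).**

(a) *There is $r_0=r_0(d)$ such that, for all $r\ge r_0$ and $\varepsilon>0$, there exist a product target on $\{0,1\}^V$ and a denoiser of radius $r$ with $\bar\varepsilon=\varepsilon$ and*

$$\mathrm{KL}(\mu_{\{0\}}\|\nu_{\{0\}})\ge\mathrm{TV}(\mu_{\{0\}},\nu_{\{0\}})\ge c\min\{1,\ r^{d(d+1)}\varepsilon\}.$$

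*If $r\to\infty$ and $r^{d(d+1)}\varepsilon\to\infty$, this total variation distance tends to one.*

(b) *Suppose that $r^{d(d+1)}\varepsilon_r/\log r\to\infty$. For all large $r$ there is a strictly positive exchangeable target on $\{0,1\}^V$ with $\max_iJ_i(r)\le\varepsilon_r$ such that, for the exact window denoiser,*

$$\mu(X_0=1)\to0,\qquad\liminf_{r\to\infty}\nu(X_0=1)\ge\tfrac12.$$

By Theorem 4.1 and part (a), the largest one-site relative entropy compatible with a loss $\varepsilon\le r^{-d(d+1)}$ is of exact order $r^{d(d+1)}\varepsilon$. Part (b) shows that the exponent is unchanged if the denoiser is trained perfectly.

**Theorem 4.5 (Sharpness for Gaussian samplers).** *Let $X\equiv0$ and $T=K=1$. For all large $r$ there is a denoiser of radius $r$, depending only on the time and the current state, such that*

$$\bar\varepsilon\le Cr^{-d(d+1)}(\log r)^{2d+3},$$

*while the total variation distance between the laws of $Y_A(1)$ and $Z_A(1)$ tends to one for a cube $A$ of side at most $r$.*

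## 5. Monotone fields and the Ising model

Near a critical point the loss need not decay as fast as Theorem 4.1 requires. For monotone targets there is a second route that needs no rate. Let $r\ge2$ and $\Lambda_i=V\cap B_{\lfloor r/2\rfloor}(i)$, and define the boundary influences

$$\Delta_i^+=\mu^+_{\Lambda_i}(X_i=1)-\mu(X_i=1),\qquad\Delta_i^-=\mu(X_i=1)-\mu^-_{\Lambda_i}(X_i=1).$$

Both are nonnegative. Put $\gamma=\min_{i,x}\{1-\mathrm E(X_i\mid X_{V\setminus\{i\}}=x)^2\}$.

**Theorem 5.1 (Monotone targets).** *Let $\mu$ be monotone and use the exact window denoiser.*

(a) *For every $A\subseteq V$,*

$$\mathrm{TV}(\mu_A,\nu_A)\le\sum_{i\in A}(\Delta_i^++\Delta_i^-).$$

*In the Gaussian case the same bound holds for the laws of $\operatorname{sign}Y_A(T)$ and $\operatorname{sign}Z_A(T)$.*

(b) *The losses satisfy $\varepsilon_i\le4\Delta_i^+/\gamma$ in the masked case and $\varepsilon_i\le2T\Delta_i^+$ in the Gaussian case.*

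Part (a) is useful when the Gibbs state is unique, however slowly the boundary influence decays. Part (b) involves only the plus boundary condition, so together with Theorem 4.1 it applies when phases coexist.

The Ising model with plus boundary condition at inverse temperature $\beta$ is

$$\mu(x)\propto\exp\Big(\beta\sum_{\{i,j\}}x_ix_j\Big),\tag{5.1}$$

where the sum is over nearest-neighbor pairs that meet $V$, and $x_j=1$ outside $V$. This measure is monotone. Let $\beta_c$ be the critical point, and let $\mathfrak m_k$ be the mean of $X_0$ when $V=B_k$ and $\beta=\beta_c$.

**Theorem 5.2 (Ising model).** *Let $d\ge2$ and $r\ge2$, and let $\mu$ be given by (5.1) on any finite set $V$.*

(a) *Suppose that $\beta\ne\beta_c$. Take any denoiser of radius $r$ whose loss exceeds that of the exact window denoiser by at most $\varepsilon'$ at each site, with $K=1$ and $T\ge1$ in the Gaussian case. If $A$ lies in a cube of side $r^{d+1}$, then*

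$$\begin{aligned}\text{Masked:}&\quad\mathrm{KL}(\mu_A\|\nu_A)\le Cr^{d(d+1)}(e^{-cr}+\varepsilon'),\\ \text{Gaussian:}&\quad\mathrm{KL}(P_A\|Q_A)\le CT^dr^{d(d+1)}(Te^{-cr}+\varepsilon'),\end{aligned}$$

*where $C$ and $c$ depend only on $d$ and $\beta$.*

(b) *Suppose that $\beta=\beta_c$ and that $A$ is at distance more than $r$ from $\mathbb Z^d\setminus V$. For the exact window denoisers, the total variation distances in Theorem 5.1(a) are at most $|A|\,\mathfrak m_{\lfloor r/2\rfloor}$. For fixed $|A|$ this tends to zero as $r\to\infty$, and it is $O(r^{-1/8})$ when $d=2$.*

Away from the critical point, a radius of order $\log(1/\varepsilon')$ therefore gives a local error equal to the estimation error $\varepsilon'$ up to logarithmic factors. At the critical point a window whose size is independent of $V$ still suffices for any fixed accuracy, although the correlations of the field are not summable.

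**Remark 5.3.** Theorem 5.2(b) concerns exact denoisers only. We also do not treat the symmetric mixture of the two phases at $\beta>\beta_c$, and the logarithmic factor in Theorem 4.5 is not claimed to be optimal.

## 6. Proofs

We realize the masked sampler for binary data with independent uniform variables $\xi_i$, independent of $U$, by setting $\widehat X_i=1$ exactly when $\xi_i\le q_i(1\mid\cdot)$.

Write $j\to i$ if $j\in N_i$ and $U_j<U_i$. The *ancestor set* $\mathrm{An}(A)$ consists of $A$ and all sites from which a directed path leads to $A$.

For the lower bounds put $s=\lfloor(r+1)/2\rfloor$ and partition $\mathbb Z^d$ into cubes of side $s$, called *tiles*. The tiles form a copy of $\mathbb Z^d$, and two tiles are adjacent if they are at distance one in this copy. Sites in equal or adjacent tiles are within distance $2s-1\le r$ of each other. Let $\Gamma_0$ be the tile containing the origin, and let $\Omega(k)$ be the union of the tiles within $k$ steps of $\Gamma_0$.

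**Proof of Theorem 4.1.** The last two bounds follow from the first two and Lemma 7.1, so we prove the first two.

*Masked case.* Fix $U$, let $\nu^U$ be the conditional law of the output, and write $D=\mathrm{An}(A)$. For $j\in D$ we have $S_j\cap N_j\subseteq D$. Hence

$$\nu^U_D(x)=\prod_{j\in D}q_j(x_j\mid U_j,x_{S_j\cap N_j}),\qquad\mu_D(x)=\prod_{j\in D}\mu(x_j\mid x_{S_j\cap D}).$$

Put

$$\kappa_j(t,S)=\mathrm E\,\mathrm{KL}\big(\mu(X_j=\cdot\mid X_S)\,\|\,q_j(\cdot\mid t,X_{S\cap N_j})\big).$$

The law $\mu(X_j=\cdot\mid X_{S_j\cap D})$ is the conditional average of $\mu(X_j=\cdot\mid X_{S_j})$ given $X_{S_j\cap D}$, and the argument of $q_j$ is determined by $X_{S_j\cap D}$. The chain rule and convexity of relative entropy in its first argument give

$$\mathrm{KL}(\mu_D\|\nu^U_D)\le\sum_{j\in D}\kappa_j(U_j,S_j).$$

Restrict to $A$ and average over $U$, using convexity in the second argument. This yields

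$$\mathrm{KL}(\mu_A\|\nu_A)\le\sum_{j\in V}\mathrm E\big[\kappa_j(U_j,S_j)\Pr\{j\in\mathrm{An}(A)\mid U_j,S_j\}\big].\tag{6.1}$$

If $j\in\mathrm{An}(A)\setminus A$, there is a path $j\to i_1\to\dots\to i_k\in A$ of distinct sites, and necessarily $k\ge\rho(j,A)/r$. Given $(U_j,S_j)$, the times of the sites outside $S_j\cup\{j\}$ are independent and uniform on $(U_j,1)$. There are at most $M^k$ candidate paths of length $k$, and each has increasing times with conditional probability at most $1/k!$. The conditional probability in (6.1) is therefore at most $\theta_M(\rho(j,A)/r)$. This also holds for $j\in A$, because $\theta_M(0)=1$. Since $\mathrm E\kappa_j(U_j,S_j)=\varepsilon_j$, the assertion follows.

*Gaussian case.* Let $\mathcal F^A_t$ be the $\sigma$-field on path space generated by the coordinates in $A$ up to time $t$. Let $H_A(t)$ be the relative entropy of $P$ with respect to $Q$ on $\mathcal F_t^A$. By Lemma 7.2, $H_A$ is finite and absolutely continuous, $H_A(0)=0$, and for almost every $t$,

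$$H_A'(t)=\frac12\sum_{i\in A}\mathrm E_P(u_i+v_i)^2,$$

where

$$u_i=\mathrm E_P(m_i-b_i\mid\mathcal F^A_t),\qquad v_i=\mathrm E_P(b_i\mid\mathcal F^A_t)-\mathrm E_Q(b_i\mid\mathcal F^A_t).$$

Jensen's inequality gives $\mathrm E_Pu_i^2\le2e_i(t)$.

The variable $b_i(t)$ is $\mathcal F_t^{A\cup N_i}$-measurable and bounded by $K$. Apply Pinsker's inequality to the two conditional laws of the paths in $A\cup N_i$ given $\mathcal F_t^A$, and then the chain rule for relative entropy. We obtain

$$\mathrm E_Pv_i^2\le2K^2\{H_{A\cup N_i}(t)-H_A(t)\}.$$

Since $(u+v)^2/2\le u^2+v^2$, it follows that

$$H_A'(t)\le2\sum_{i\in A}e_i(t)+2K^2\sum_{i\in A}\{H_{A\cup N_i}(t)-H_A(t)\}.\tag{6.2}$$

The last term equals $(\mathcal LH(t))_A$, where $\mathcal L$ generates the following Markov chain $(A_t)$ on subsets of $V$. Every site has an independent Poisson clock of rate $2K^2$. When the clock of a site $i\in A_t$ rings, $N_i$ is added to the set.

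The matrices $e^{t\mathcal L}$ have nonnegative entries. Differentiating $e^{(T-t)\mathcal L}H(t)$ and using (6.2), we find, with $A_0=A$,

$$H_A(T)\le2\int_0^T\mathrm E\sum_{j\in A_{T-t}}e_j(t)\,dt\le2\sum_{j\in V}\Pr(j\in A_T)\,\varepsilon_j.$$

If $j\in A_T\setminus A$, there are distinct sites $i_1\in A,i_2,\dots,i_k$ with $i_{l+1}\in N_{i_l}$ and $j\in N_{i_k}$, whose clocks ring at increasing times in $[0,T]$. Again $k\ge\rho(j,A)/r$. Counting backwards from $j$, there are at most $M^k$ such sequences. For each of them, the expected number of increasing $k$-tuples of rings is $(2K^2T)^k/k!$. Thus $\Pr(j\in A_T)\le\theta_{2K^2TM}(\rho(j,A)/r)$. ∎

**Proof of Theorem 4.4.** Fix $\tau\in(0,1/4]$, and let $\Omega$ and $G$ be the cube and the event of Lemma 7.3. Constants $c_\tau$ depend on $\tau$ and $d$.

(a) Let $\mu$ be the point mass at the zero configuration. Define $q_i(1\mid\cdot)=1$ if a $1$ has been revealed in $N_i$, and $q_i(1\mid\cdot)=1-e^{-\varepsilon}$ otherwise. A $1$ is never revealed under $\mu$, so $\varepsilon_i=\varepsilon$ for all $i$.

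The output at the origin is $0$ exactly when $\xi_j>1-e^{-\varepsilon}$ for every $j\in\mathrm{An}(\{0\})$. Since the ancestor set depends only on $U$,

$$\nu(X_0=0)=\mathrm E\exp\{-\varepsilon|\mathrm{An}(\{0\})|\}.$$

On $G\cap\{U_0>2\tau\}$, every $j\in\Omega$ with $U_j\le\tau$ is an ancestor of the origin. With probability tending to one there are at least $\tau|\Omega|/2\ge c_\tau r^{d(d+1)}$ such sites. Hence

$$\nu(X_0=1)\ge\{1-2\tau-o(1)\}\{1-\exp(-c_\tau r^{d(d+1)}\varepsilon)\},$$

where the $o(1)$ term does not depend on $\varepsilon$ or $R$.

The left side is the total variation distance, and the relative entropy is $-\log\nu(X_0=0)\ge\nu(X_0=1)$. Taking $\tau=1/4$ proves the first assertion. Letting $r\to\infty$ and then $\tau\to0$ proves the second.

(b) Put

$$\omega=\min\big\{(r^{d(d+1)}\varepsilon_r/\log r)^{1/2},\ \log r\big\},\qquad w=\omega r^{-d^2}.$$

Then $\omega\to\infty$ and $w\to0$. Let $\Theta$ be Bernoulli with mean $w$. If $\Theta=0$, set $X\equiv0$. If $\Theta=1$, let the $X_i$ be independent fair bits. Then $\mu(X_0=1)=w/2\to0$.

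The coordinates are independent given $\Theta$, so the integrand in (4.1) is at most $I(X_i;\Theta\mid X_{S(t)\cap N_i})$. When $t$ is uniform, $|S(t)\cap N_i|$ is uniform on $\{0,\dots,|N_i|-1\}$. By exchangeability and the chain rule for information, for large $r$,

$$J_i(r)\le\frac{I(X_{N_i};\Theta)}{|N_i|}\le\frac{w\log(e/w)}{(r+1)^d}\le C\omega\,r^{-d(d+1)}\log r\le\varepsilon_r.$$

The exact denoiser gives probability $w/2$ to the symbol $1$ when nothing has been revealed in the window. It gives probability $1/2$ when a $1$ has been revealed there.

The cube $\Omega$ contains at least $c_\tau r^{d^2}$ disjoint cubes of side $4r+1$. In each of them let $j$ be the site with the smallest time. Call $j$ a *seed* if it lies within distance $r$ of the center, $U_j\le\tau$ and $\xi_j\le w/2$. For large $r$ this has probability at least $2^{-d-2}w$, independently over the cubes. Since $wr^{d^2}\to\infty$, a seed exists with probability tending to one.

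A seed is the first site visited in its own window, so its output is $1$. On $G$, the output is then $1$ at every site of the path supplied by Lemma 7.3. If in addition $U_0>2\tau$ and $\xi_0\le1/2$, then $\widehat X_0=1$. Therefore $\nu(X_0=1)\ge1/2-2\tau-o(1)$, and $\tau$ is arbitrary. ∎

**Proof of Theorem 4.5.** We use a drift that imprints a fine periodic pattern on a tile. Neighboring sites detect the pattern after a time of about $r^{-d}$ and copy it.

*The denoiser.* Let $g(z)=\max(-\sin z,0)$ and $f=g^2$. Then $0\le f\le g\le1$ and $-g(z)\sin z=f(z)$, and $f$ has mean $1/4$ over a period. Choose a $2\pi$-periodic $C^2$ function $F$ with $F''=2(f-1/4)$. Set

$$L=64\|F\|_\infty,\qquad\eta=s^{-d/2}\log r,\qquad h=L\eta^2,\qquad\vartheta=\frac{Le^{-L}}{16}\,\eta s^d.$$

Put $p=r^{-d(d+1)}(\log r)^{2d+1}$, and define $z_r$ by $\Pr\{\mathrm N(0,1/4)\ge z_r\}=p$. Then $z_r=O(\sqrt{\log r})$, so $z_r\sqrt h\to0$. For a cube $\Gamma$ of side $s$ write $\Sigma_\Gamma(y)=\sum_{j\in\Gamma}\cos(y_j/\eta)$.

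Say that site $i$ is *on* at time $t$ in state $y$ if at least one of the following holds:

- $t\ge1/4$ and $\Sigma_\Gamma(y)\ge\vartheta$ for some cube $\Gamma\subseteq N_i$ of side $s$;
- $1/4\le t\le1/4+h$ and $y_j\ge z_r$ for some $j\in N_i$.

Define $b_i(t,y)=g(y_i/\eta)$ if $i$ is on, and $b_i(t,y)=0$ otherwise.

*The loss.* Here $m_i=0$ and $Y$ is a Brownian motion. For $t\ge1/4$ and large $r$, we have $\mathrm E\Sigma_\Gamma(Y(t))=s^de^{-t/(2\eta^2)}\le\vartheta/2$. Since $\vartheta^2/s^d$ is a constant multiple of $\log^2r$, Hoeffding's inequality gives

$$\Pr\{\Sigma_\Gamma(Y(t))\ge\vartheta\}\le e^{-c\log^2r}.$$

Since $z_r^2h\to0$, we also have $\Pr\{Y_j(t)\ge z_r\}\le2p$ for $t\le1/4+h$. Thus

$$\varepsilon_i\le Me^{-c\log^2r}+Mhp\le Cr^{-d(d+1)}(\log r)^{2d+3}.$$

*Two estimates for the sampler.* Let $n=\lfloor1/(4h)\rfloor$ and $\Omega=\Omega(n)$, which is contained in $V$ for large $r$. Consider the time slots $I_k=[1/4+kh,\,1/4+(k+1)h]$, $k\ge0$, that lie in $[0,1]$. For a tile $\Gamma\subseteq\Omega$ put

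$$R_\Gamma(t)=\frac1\eta\sum_{j\in\Gamma}\int_0^te^{-(t-u)/(2\eta^2)}\sin(Z_j(u)/\eta)\,dW_j(u).$$

We claim that, with probability tending to one, for all tiles in $\Omega$ and all slots,

$$\int_{I_k}\sum_{j\in\Gamma}f(Z_j(t)/\eta)\,dt\ge\frac{hs^d}8,\qquad\sup_{t\in I_k}|R_\Gamma(t)|\le\vartheta.\tag{6.3}$$

Itô's formula for $\eta^2F(Z_j/\eta)$ gives

$$\int_{I_k}\{f(Z_j/\eta)-\tfrac14\}\,dt\ge-2\|F\|_\infty\eta^2-\|F'\|_\infty\eta h-\eta\int_{I_k}F'(Z_j/\eta)\,dW_j.$$

For large $r$ the first two terms together are at least $-h/16$. After summing over $\Gamma$, the stochastic integral has quadratic variation at most $\|F'\|_\infty^2\eta^2hs^d$. By the exponential martingale inequality, it exceeds $hs^d/16$ with probability at most $e^{-cs^d}$. This gives the first estimate for one tile and one slot.

For the second, let $t^*$ be the right endpoint of $I_k$. The process $e^{-(t^*-t)/(2\eta^2)}R_\Gamma(t)$, $t\le t^*$, is a martingale with quadratic variation at most $s^d$. On $I_k$ the exponential factor is at least $e^{-L/2}$. The second estimate therefore fails with probability at most $2\exp\{-\vartheta^2e^{-L}/(2s^d)\}\le2e^{-c\log^2r}$. The number of tiles and slots is polynomial in $r$, so a union bound proves the claim.

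*Spreading.* Call a tile *active* in slot $k$ if all its sites are on throughout $I_k$. Itô's formula gives

$$\Sigma_\Gamma(Z(t))=s^de^{-t/(2\eta^2)}+\frac1\eta\int_0^te^{-(t-u)/(2\eta^2)}\sum_{j\in\Gamma}f(Z_j(u)/\eta)\mathbf 1\{j\text{ is on at time }u\}\,du-R_\Gamma(t).$$

The integrand is nonnegative. If (6.3) holds and $\Gamma$ is active in slot $k$, then for all $t\in I_{k+1}$,

$$\Sigma_\Gamma(Z(t))\ge\eta^{-1}e^{-L}hs^d/8-\vartheta=\vartheta.$$

Hence $\Gamma$ and all adjacent tiles in $\Omega$ are active in slot $k+1$.

It remains to find a tile that is active in slot $0$. Since $b\ge0$, we have $Z_j\ge W_j$. For large $r$,

$$\Pr\Big(\min_{I_0}W_j\ge z_r\Big)\ge\tfrac12\Pr\{W_j(1/4)\ge z_r+2\sqrt h\}\ge p/4.$$

These events are independent over $j$, and $p|\Omega|\ge c\log r$. With probability tending to one, one of them occurs for some $j\in\Omega$, and the tile containing $j$ is then active in slot $0$.

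Consequently $\Gamma_0$ is active in every slot with $k\ge n$. These slots have total length at least $1/2-h\ge2/5$. Using $g\ge f$ and (6.3), we obtain, with probability tending to one,

$$s^{-d}\sum_{j\in\Gamma_0}Z_j(1)\ge s^{-d}\sum_{j\in\Gamma_0}W_j(1)+\frac1{20}.$$

The average of $W_j(1)$ over $\Gamma_0$ tends to zero in probability, as does that of $Y_j(1)$. The theorem follows with $A=\Gamma_0$. ∎

**Proof of Theorem 5.1.** Fix $i$ and write $\Lambda=\Lambda_i$. This set has diameter at most $r$, so $\Lambda\subseteq N_j$ for every $j\in\Lambda$.

For $j\in\Lambda$, let $\psi_j(o,\zeta)$ be the conditional mean of $X_j$ given the observation $o$ on $\Lambda$ and given $X_{V\setminus\Lambda}=\zeta$. In the masked case $o=x_{S\cap\Lambda}$. In the Gaussian case $o=y_\Lambda$, and conditioning on $o$ amounts to tilting by $\exp(\sum_{k\in\Lambda}y_kx_k)$. The function $\psi_j$ is nondecreasing in both arguments. Write $\psi_j^\pm(o)$ for its values at $\zeta\equiv\pm1$.

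The conditional mean of $X_j$ given the observations on $N_j$, or on all of $V$, is an average of $\psi_j(o,\zeta)$ over $\zeta$. Both means therefore lie in

$$[\psi_j^-(o),\ \psi_j^+(o)].\tag{6.4}$$

(a) In the masked case, run four samplers with the same variables $U$ and $\xi$. Two are the window sampler and the sampler with unlimited window, whose output has law $\mu$. The other two are the unlimited-window samplers for $\mu_\Lambda^-$ and $\mu_\Lambda^+$ on $\Lambda$, with outputs $X^-$ and $X^+$.

By (6.4), monotonicity and induction along the order of visits, the first two outputs lie between $X^-$ and $X^+$ on $\Lambda$. They can differ at $i$ only if $X_i^-<X_i^+$, which has probability $\Delta_i^++\Delta_i^-$. The coupling of the first two samplers does not depend on $i$, so a union bound over $A$ gives the result.

In the Gaussian case all the drifts are smooth with bounded derivatives, because their derivatives are covariances of spins. We may therefore drive the four equations by the same $W$. Let $Z^\pm$ be the solutions on $\Lambda$ with drifts $\psi^\pm$. By the innovation representation and uniqueness, $Z^\pm$ has the law of $tX^\pm+B(t)$ with $X^\pm\sim\mu_\Lambda^\pm$. Likewise, the solution with unlimited window has law $P$.

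Let $Z$ be either the window solution or the unlimited-window solution, and put $D=Z_\Lambda-Z^+$. This process is continuously differentiable and starts at zero. By (6.4), monotonicity and $|\partial\psi_j^+/\partial y_k|\le1$,

$$D_j'\le\psi_j^+(Z^++D)-\psi_j^+(Z^+)\le\sum_{k\in\Lambda}\max(D_k,0).$$

Gronwall's inequality applied to $\sum_j\max(D_j,0)$ shows that $Z_\Lambda\le Z^+$. In the same way $Z_\Lambda\ge Z^-$. The two rounded outputs thus differ at $i$ with probability at most

$$\Pr\{Z_i^+(T)>0\}-\Pr\{Z_i^-(T)>0\}\le\Delta_i^++\Delta_i^-,$$

and we conclude as before.

(b) Fix the time $t$ and, in the masked case, the revealed set. Let $O$ be the observation on $\Lambda$ under the data law, and put $\psi=\psi_i(O,X_{V\setminus\Lambda})$ and $\psi^+=\psi_i^+(O)$. Let $m$ and $b$ be the conditional means of $X_i$ given the observations on $V$ and on $N_i$, respectively.

Then $m$ is the conditional mean of $\psi$ given all the observations. Moreover, $b$ is the $L_2$-projection of $m$ onto the functions of the observations on $N_i$, and $\psi^+$ is such a function. Since $0\le\psi^+-\psi\le2$,

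$$\mathrm E(m-b)^2\le\mathrm E(m-\psi^+)^2\le\mathrm E(\psi-\psi^+)^2\le2(\mathrm E\psi^+-\mathrm EX_i).$$

The law $\mu_\Lambda$ is stochastically dominated by $\mu_\Lambda^+$. The same then holds for the corresponding laws of $O$. As $\psi_i^+$ is nondecreasing, $\mathrm E\psi^+$ is at most its expectation when the data come from $\mu_\Lambda^+$. That expectation is the mean of $X_i$ under $\mu_\Lambda^+$. Hence

$$\mathrm E(m-b)^2\le4\Delta_i^+.$$

Integration over $t$ proves the Gaussian bound. In the masked case, the relative entropy between two spin laws with means $m$ and $b$ is at most their $\chi^2$-divergence, which is $(m-b)^2/(1-b^2)$. Since $1-b^2\ge\gamma$, the masked bound follows. ∎

**Proof of Theorem 5.2.** For $\beta\ne\beta_c$, Lemma 7.4 gives $\max_i\Delta_i^+\le Ce^{-cr}$. Also $\gamma\ge\cosh^{-2}(2d\beta)$. By Theorem 5.1(b), the given denoiser has $\bar\varepsilon\le Ce^{-cr}+\varepsilon'$ in the masked case and $\bar\varepsilon\le CTe^{-cr}+\varepsilon'$ in the Gaussian case. Theorem 4.1 now gives (a).

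In (b), for $i\in A$ the measures $\mu_{\Lambda_i}^\pm$ are the Ising measures on a full ball with plus and minus boundary conditions. Spin-flip symmetry gives $\Delta_i^++\Delta_i^-=\mathfrak m_{\lfloor r/2\rfloor}$, and Theorem 5.1(a) applies. The sequence $\mathfrak m_k$ decreases to the spontaneous magnetization at $\beta_c$, which is zero for $d\ge3$ by [2]. For $d=2$ we have $\mathfrak m_k=O(k^{-1/8})$ by [5]. ∎

## 7. Appendix

**Lemma 7.1.** *If $A$ lies in a cube of side $a$, then*

$$\sum_{j\in\mathbb Z^d}\theta_\lambda(\rho(j,A)/r)\le C\{a+r(1+\lambda)\}^d.$$

*Proof.* For $k\ge e^2\lambda$ we have $\lambda^k/k!\le(e\lambda/k)^k\le e^{-k}$. Thus $\theta_\lambda(u)\le2e^{-u}$ for $u\ge e^2\lambda$. At most $(a+2ru)^d$ sites satisfy $\rho(j,A)\le ru$. The sum is therefore at most

$$(a+2e^2r\lambda)^d+2\sum_{k\ge0}e^{-k}\{a+2r(k+1)\}^d,$$

which has the stated order. ∎

The next lemma is a standard filtering identity; compare Section 4 of [15].

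**Lemma 7.2.** *Under Assumption 1, put $\bar m_i(u)=\mathrm E_P(m_i(u)\mid\mathcal F_u^A)$ and $\bar b_i(u)=\mathrm E_Q(b_i(u)\mid\mathcal F_u^A)$. Then*

$$H_A(t)=\frac12\sum_{i\in A}\int_0^t\mathrm E_P\{\bar m_i(u)-\bar b_i(u)\}^2\,du<\infty.$$

*Proof.* By the innovation theorem [19, Chapter 7], the coordinate process $y_A$ is, in its own filtration, a Brownian motion with drift $\bar m$ under $P$ and with drift $\bar b$ under $Q$. The first drift is square integrable and the second is bounded. Hence $Q_A$ is equivalent to Wiener measure and $P_A$ is absolutely continuous with respect to it. Girsanov's formula then gives, $P$-almost surely on $\mathcal F_t^A$,

$$\log\frac{dP}{dQ}=\sum_{i\in A}\int_0^t(\bar m_i-\bar b_i)(dy_i-\bar m_i\,du)+\frac12\sum_{i\in A}\int_0^t(\bar m_i-\bar b_i)^2\,du.$$

The first term is a square integrable $P$-martingale. Taking expectations proves the lemma. ∎

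**Lemma 7.3.** *Fix $\tau\in(0,1/4]$, and put $n=\lfloor\tau s^d/4\rfloor$ and $\Omega=\Omega(\lfloor n/2\rfloor)$. For large $r$, the set $\Omega$ is a cube in $B_{r^{d+1}}$ of side at least $c\tau r^{d+1}$.*

*Let $G$ be the event that every $j\in\Omega$ with $U_j\le\tau$ is the start of a path $j=i_0\to i_1\to\dots\to i_k$, $k\ge0$, such that $i_k\in\Gamma_0$, $U_{i_k}\le2\tau$ and $\xi_{i_l}\le1/2$ for all $l\ge1$. Then $\Pr(G)\to1$ as $r\to\infty$.*

*Proof.* The assertions about $\Omega$ are immediate. Divide an initial part of $(\tau,2\tau]$ into $n$ consecutive slots of length $4s^{-d}$. Fix a tile in $\Omega$, and a chain of distinct adjacent tiles in $\Omega$ that leads from it to $\Gamma_0$ in at most $n/2$ steps.

Examine the slots in order. In each slot, advance one step if the next tile of the chain contains a site $i$ with $\xi_i\le1/2$ and $U_i$ in that slot. Given the earlier examinations, the sites of that tile are independent, and each qualifies with probability at least $2s^{-d}$. Indeed, the only available information about such a site is that it did not qualify in certain earlier slots. A step is therefore made with conditional probability at least $1-e^{-2}>3/4$.

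By Hoeffding's inequality, the chain is completed with probability at least $1-e^{-n/8}$. The selected sites provide the required path for every $j$ in the initial tile with $U_j\le\tau$. A union bound over the tiles gives $\Pr(G^c)\le(n+1)^de^{-n/8}\to0$. ∎

The last lemma rests on two published results. First, for $d\ge2$ and $\beta\ne\beta_c$, the infinite-volume plus state of the Ising model satisfies

$$0\le\operatorname{Cov}(X_i,X_j)\le Ce^{-c\|i-j\|_\infty},\tag{7.1}$$

with constants depending on $d$ and $\beta$. This is due to [1] for $\beta<\beta_c$. For $\beta>\beta_c$ it is due to [20] when $d=2$ and to [7] when $d\ge3$.

Second, the GHS inequality [11] states that, for a ferromagnetic Ising model with nonnegative external fields $(h_j)$, we have $\partial^2\mathrm EX_i/\partial h_j\partial h_k\le0$ for all $i,j,k$. Its use to control boundary effects is classical; see [4].

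**Lemma 7.4.** *For the measure (5.1) with $d\ge2$ and $\beta\ne\beta_c$, we have $\Delta_i^+\le Ce^{-cr}$ for all finite $V$ and all $i\in V$, where $C$ and $c$ depend only on $d$ and $\beta$.*

*Proof.* Put $k=\lfloor r/2\rfloor$. Let $D$ be the set of sites of $\Lambda_i$ that have a nearest neighbor in $V\setminus\Lambda_i$. All of them are at distance $k$ from $i$, so $|D|\le Ck^{d-1}$.

Let $\phi(h)$ be the mean of $X_i$ when a field $h$ is added to (5.1) at every site of $D$. Take $h=4d\beta$. Whatever the spins in $V\setminus\Lambda_i$ are, the total field that they and $h$ exert on a site of $D$ is at least the field exerted by plus spins alone. By monotonicity, the mean of $X_i$ under $\mu_{\Lambda_i}^+$ is at most $\phi(4d\beta)$.

The GHS inequality shows that $\phi$ is concave on $[0,\infty)$. Hence

$$2\Delta_i^+\le\phi(4d\beta)-\phi(0)\le4d\beta\sum_{j\in D}\operatorname{Cov}_\mu(X_i,X_j).$$

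The same inequality shows that covariances do not increase when nonnegative fields are increased. The measure $\mu$ is obtained from the plus measure on any larger box by sending the fields outside $V$ to infinity. Letting the box grow to $\mathbb Z^d$, we see that $\operatorname{Cov}_\mu(X_i,X_j)$ is at most the covariance in (7.1). Thus $\Delta_i^+\le Ck^{d-1}e^{-ck}$, which proves the lemma. ∎

## References

[1] Aizenman, M., Barsky, D. J. and Fernández, R. (1987). The phase transition in a general class of Ising-type models is sharp. *J. Stat. Phys.* **47** 343–374.

[2] Aizenman, M., Duminil-Copin, H. and Sidoravicius, V. (2015). Random currents and continuity of Ising model's spontaneous magnetization. *Comm. Math. Phys.* **334** 719–742.

[3] Austin, J., Johnson, D. D., Ho, J., Tarlow, D. and van den Berg, R. (2021). Structured denoising diffusion models in discrete state-spaces. *Advances in Neural Information Processing Systems* **34**.

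[4] Bricmont, J., Lebowitz, J. L. and Pfister, C.-E. (1981). On the local structure of the phase separation line in the two-dimensional Ising system. *J. Stat. Phys.* **26** 313–332.

[5] Chelkak, D., Hongler, C. and Izyurov, K. (2015). Conformal invariance of spin correlations in the planar Ising model. *Ann. of Math.* **181** 1087–1138.

[6] Chen, S., Chewi, S., Li, J., Li, Y., Salim, A. and Zhang, A. R. (2023). Sampling is as easy as learning the score: theory for diffusion models with minimal data assumptions. *International Conference on Learning Representations*.

[7] Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. *Comm. Math. Phys.* **374** 891–921.

[8] Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23** 532–569.

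[9] Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* **22** 89–103.

[10] Gottwald, G. A., Liu, S., Marzouk, Y., Reich, S. and Tong, X. T. (2025). Localized diffusion models. arXiv:2505.04417.

[11] Griffiths, R. B., Hurst, C. A. and Sherman, S. (1970). Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* **11** 790–795.

[12] Han, Z. (2026). Sampler drift and learning error in self-distilled masked diffusion language models. arXiv:2611.39463.

[13] Hu, F., Liu, G., Zhang, Y. F. and Gao, X. (2025). Local diffusion models and phases of data distributions. arXiv:2508.06614.

[14] Huang, B., Li, R. and Montanari, A. (2026). Point-to-set correlations and masked diffusions. arXiv:2612.06473.

[15] Lacker, D. (2023). Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. *Probab. Math. Phys.* **4** 377–432.

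[16] Lacker, D., Yeung, L. C. and Zhou, F. (2024). Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation. arXiv:2409.08882.

[17] Lacker, D. and Zhou, F. (2025). A hierarchical entropy method for the delocalization of bias in high-dimensional Langevin Monte Carlo. arXiv:2509.08619.

[18] Lavenant, H. and Zanella, G. (2025). Error bounds and optimal schedules for masked diffusions with factorized approximations. Preprint.

[19] Liptser, R. S. and Shiryaev, A. N. (2001). *Statistics of Random Processes I: General Theory*, 2nd ed. Springer, Berlin.

[20] McCoy, B. M. and Wu, T. T. (1973). *The Two-Dimensional Ising Model*. Harvard University Press, Cambridge, MA.

[21] Montanari, A. (2023). Sampling, diffusions, and stochastic localization. arXiv:2305.10690.

[22] Nguyen, H. N. and Onak, K. (2008). Constant-time approximation algorithms via local improvements. *49th IEEE Symposium on Foundations of Computer Science* 327–336.

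[23] Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.

[24] Sheriff, F. (2026). End-to-end guarantees for masked diffusion models under conditional mixing. arXiv:2610.39444.

[25] Su, J., Xia, X. and Wu, S. (2026). From local scores to local laws: limits and guarantees of temporal locality in video diffusion. arXiv:2612.14941.

[26] Xi, W. (2026). When do local score models extrapolate across size? A diagnostic theory and benchmark. arXiv:2606.09705.
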